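\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A Baire category theorem for arbitrary simple theories and supersimplicity of countable unidimensional theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subclaim}[theorem]{Subclaim}

\newcommand{\proof}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ind}{\downarrow}
\newcommand{\nind}{\not\downarrow}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\bdd}{\mathrm{bdd}}
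\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Lstp}{\mathrm{Lstp}}
\newcommand{\Cb}{\mathrm{Cb}}

\begin{document}
\maketitle

\begin{abstract}
Shami's model theoretic Baire category theorem concerns sets defined by the forking of low formulas, in a countable simple theory in which the extension property is first-order. We remove both lowness and the countability of the language, weaken the covering hypothesis to a well-foundedness condition, and obtain a definable set in the conclusion. The extension property is needed only for this last point. The proof rests on showing that the forking topology of every simple theory is regular and Baire. We also deduce that every countable unidimensional simple theory is supersimple, without assuming elimination of hyperimaginaries.
\end{abstract}

\section{Introduction}

Our aim is to strengthen the main theorem of Shami's paper [S2] and to apply the method to unidimensional theories. That theorem, [S2, Theorem 3.5], starts from a set $\UU_0$ defined by forking along a chain of parameters, and from countably many families of sets that are closed in a corresponding sense. It assumes that every element of $\UU_0$ has in its algebraic closure a non-algebraic element lying in all members of one of the families. It then produces an unbounded forking-open set inside one member of one family. There are three standing hypotheses: the language is countable, all the formulas involved are low, and the extension property is first-order.

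Theorem \ref{main} below holds in every simple theory and for arbitrary formulas. It allows an element to fall outside members of its family, provided that this does not happen infinitely often along an increasing chain of parameters. The set it produces lies, up to algebraic closure, in the members of the family over \emph{all} longer sequences of parameters. If the extension property is first-order, this set can be taken to be an infinite definable set minus the algebraic closure of its parameters. Two examples show that the remaining hypotheses cannot be dropped. As an application, the criteria of [S2, Corollaries 4.6, 4.7] for the existence of a weakly minimal formula extend from finite to ordinal $SU$-rank, and from low to non-low theories.

Lowness is used in [S2] to make forking a type-definable condition, so that compactness applies to decreasing sequences of forking conditions. The lack of such compactness is singled out in [S1, Sections 3 and 5] as the main obstacle in non-low theories. We show that every simple theory is low \emph{locally in the forking topology}: if $\phi(a,y)$ forks, then for some $k$ the formula $\phi(a',y)$ $k$-divides for all $a'$ in a forking-open neighbourhood of $a$ (Theorem \ref{local low}). We combine this with Shami's device of inserting parameters into the middle of a chain.

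Hrushovski proved that unidimensional stable theories are superstable, first for countable theories by a category argument [H0] and then in general [H1]. For simple theories that eliminate hyperimaginaries, supersimplicity was proved by Pillay for countable theories with the wnfcp [P], and by Shami for all countable theories [S1] and for certain uncountable ones [S3, S4]. The case of small theories is in [S5]. In Section 6 we prove that \emph{every countable unidimensional simple theory is supersimple}. The category argument of [H0] and [P] is now available without lowness, and a direct construction replaces their use of imaginary canonical bases. We do not settle the problem for uncountable languages.

Throughout, $T$ is a complete simple theory with infinite models, in a possibly many-sorted language $L$ of any cardinality, and $\CC$ is its monster model. We use the standard theory of forking as presented in [W], and write $a\ind_A B$ for independence. Sets of parameters are small, and tuples are finite unless we say otherwise. We identify $A$-invariant sets with subsets of $S_x(A)$; such a set is \emph{unbounded} if it is not contained in $\acl(A)$. A formula $\chi(z,y)$ is \emph{algebraic in $z$} if there is a finite bound on the number of solutions of $\chi(z,b)$, independent of $b$. A non-algebraic formula over $A$ is \emph{weakly minimal} if all its solutions have $SU$-rank at most $1$ over $A$.

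\section{Preliminaries}

We recall the forking topology of [S0], which goes back to [H0] and [P], and the sets studied in [S1] and [S2].

\begin{definition}\em
The \emph{forking topology}, or \emph{$\tau^f$-topology}, on $S_x(A)$ is generated by the sets $\{a\mid \phi(a,y)\mbox{ forks over }A\}$, where $\phi(x,y)\in L(A)$.
\end{definition}

A formula $\phi(a,y)$ over $Aa$ forks over $A$ exactly when it has no solution $u$ with $u\ind_A a$. This gives the following standard properties.

\begin{remark}\label{basic}\em
1) A disjunction forks if and only if each disjunct does, so the generating sets form a basis. A formula $\sigma(a)$ holds if and only if $\neg\sigma(a)$, viewed as a formula in a dummy variable, forks. So $\tau^f$ refines the Stone topology. Also, $a\notin\acl(A)$ if and only if $y=a$ forks over $A$.

\noindent 2) If $F(x,y)$ is type-definable over $A$, then $\{a\mid\exists u\,(u\ind_A a\wedge F(a,u))\}$ is $\tau^f$-closed over $A$.

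\noindent 3) If $\phi(a,y)$ forks over $A$ and $E\ind_A a$, then $\phi(a,y)$ forks over $AE$.
\end{remark}

The next lemma is implicit in [S0] and [S1, Section 3].

\begin{lemma}\label{base}
Let $A\subseteq B$ and $\phi(x,y)\in L(B)$. Then $\phi(a,y)$ forks over $A$ if and only if there is $\psi(y)\in L(B)$, forking over $A$, such that $\phi(a,y)\wedge\neg\psi(y)$ forks over $B$. Hence $\{a\mid\phi(a,y)\mbox{ forks over }A\}$ is $\tau^f$-open over $B$. In particular, $\tau^f$-open sets over $A$ are $\tau^f$-open over $B$.
\end{lemma}

\proof If $\psi$ exists, then $\phi(a,y)$ implies a disjunction of two formulas that fork over $A$. If it does not, then $\phi(a,y)$ together with the negations of all $L(B)$-formulas that fork over $A$ is a partial type that does not fork over $B$. It has a solution $u$ with $u\ind_B a$. Since also $u\ind_A B$, we get $u\ind_A Ba$, so $\phi(a,y)$ does not fork over $A$.\qed

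\begin{definition}\em
1) A \emph{condition} $V(w;z_1,\dots,z_l)$, where $l\geq 0$ and $w,z_1,\dots,z_l$ are disjoint tuples of variables, is the conjunction of a formula $\sigma(w,\bar z)\in L$ and finitely many \emph{clauses}
$$\phi(w,\bar z,y)\mbox{ forks over }z_1\dots z_i\qquad(\phi\in L,\ 0\leq i\leq l).$$
The $z_i$ are the \emph{links} of $V$. The displayed clause is \emph{attached} to $z_i$, or to $\emptyset$ if $i=0$.

\noindent 2) Let $x$ be a subtuple of $w$ and let $m\leq l$. Existentially quantifying all the variables of $V$ other than $x,z_1,\dots,z_m$ gives a \emph{uniform family}. Its fibre over $\bar d=(d_1,\dots,d_m)$ is a $\bar d$-invariant set $V^x(\bar d)$, called a \emph{section over $\bar d$}. Sections over the empty sequence are \emph{$\tilde\tau^f$-sets}.
\end{definition}

By Remark \ref{basic}(1), clauses attached to the same link can be merged, so these are the $\tilde\tau^f$-sets of [S1]. The $\tilde\tau^f_{low}$-sets of [S2], and the generalized uniform families of such sets, are the special case in which every clause involves a formula that is low in $y$.

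\begin{definition}\em
Following [BPV, Proposition 4.5], \emph{the extension property is first-order in $T$} if, for all $\phi(x,y),\psi(y,z)\in L$, the set of $d$ such that $\phi(x,b)$ forks over $d$ for some $b\models\psi(y,d)$ is Stone-open. We abbreviate this to \emph{$T$ is EPFO}.
\end{definition}

Letting $b$ contain a copy of $d$, we see that if $T$ is EPFO then for every $\chi(w,z,y)\in L$ the set $\{d\mid\exists c\,(\chi(c,d,y)\mbox{ forks over }d)\}$ is Stone-open. The wnfcp is the conjunction of EPFO and lowness.

\section{The forking topology without lowness}

We say that $\phi(a,y)$ \emph{$k$-divides} over $B$ if there is a $B$-indiscernible sequence $(a_j)_{j<\omega}$ with $a_0=a$ such that $\bigwedge_{j<k}\phi(a_j,y)$ is inconsistent. For fixed $\phi$ and $k$ this is a type-definable property of $(a,B)$. The following result allows the base to vary with the point, as we shall need in Section 4.

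\begin{theorem}\label{local low}
Let $\phi(x,y)\in L(A)$. Fix a possibly empty subtuple of $x$, and write $d,d'$ for the corresponding subtuples of $a,a'$. Suppose that $\phi(a,y)$ forks over $Ad$. Then there are $\psi(x,t)\in L(A)$ and $k<\omega$ such that $\psi(a,t)$ forks over $Ad$ and, for every $a'$,
$$\psi(a',t)\mbox{ forks over }Ad'\ \Longrightarrow\ \phi(a',y)\mbox{ $k$-divides over }Ad'.$$
\end{theorem}

\proof Name the elements of $A$. Let $\Psi$ be the set of $\psi(x,t)\in L$, with $t$ arbitrary, such that $\psi(a,t)$ forks over $d$. It is closed under disjunction. Assume that no $\psi\in\Psi$ and $k<\omega$ are as required.

Add to $L$ a predicate $P$ on each sort and tuples of constants $a_j$, $j<\omega$. The following requirements are expressed by a set of first-order sentences, which we take together with $T$:
\begin{itemize}
\item[(i)] $P$ is an elementary $L$-substructure containing the distinguished subtuple of $a_0$;
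\item[(ii)] $(a_j)_{j<\omega}$ is $L$-indiscernible over $P$, and each $\tp_L(a_j/Pa_{<j})$ is finitely satisfiable in $P$;
\item[(iii)] for each $\psi\in\Psi$, the formula $\psi(a_0,t)$ has no solution in $P$;
\item[(iv)] for each $k<\omega$, the formula $\bigwedge_{j<k}\phi(a_j,y)$ has a solution.
\end{itemize}
To prove consistency, it suffices to satisfy (i), (ii), one instance $\psi$ of (iii) and one instance $k$ of (iv). By assumption there is $a'$ such that $\psi(a',t)$ forks over $d'$ while $\phi(a',y)$ does not $k$-divide over $d'$. Choose a model $M'\supseteq d'$ with $M'\ind_{d'}a'$, and a coheir sequence over $M'$ starting with $a'$. Interpret $P$ as $M'$ and $(a_j)$ as this sequence. Then (i) and (ii) hold. The instance of (iii) holds because every tuple of $M'$ is independent from $a'$ over $d'$. The instance of (iv) holds because the sequence is $d'$-indiscernible.

Take a model of (i)--(iv), embed its $L$-reduct in $\CC$, and let $M$ be the interpretation of $P$. For $\sigma\in\tp(a)$, the formula $\neg\sigma(x)$ with a dummy variable lies in $\Psi$. So (iii) gives $\tp(a_0)=\tp(a)$, and we may assume $a_0=a$. Now (iii) says that $M\ind_d a$. By indiscernibility, $a_j\ind_d M$ for every $j$. By (ii), $a_j\ind_M a_{<j}$, so $a_j\ind_d a_{<j}$ by transitivity. Thus $(a_j)$ is a Morley sequence in $\tp(a/d)$. By (iv) and Kim's lemma, $\phi(a,y)$ does not fork over $d$, a contradiction.\qed

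\begin{corollary}\label{baire}
The forking topology on $S_x(A)$ is regular and Baire. If $L$ and $A$ are countable, it is Polish.
\end{corollary}

\proof Apply Theorem \ref{local low} with the empty subtuple. For every $\tau^f$-open $U$ and $p\in U$, we get a $\tau^f$-open $N$ and a Stone-closed $C$ with $p\in N\subseteq C\subseteq U$. Since $C$ is $\tau^f$-closed, the topology is regular.

Given dense open sets $G_n$ and a non-empty open set $N_0$, choose non-empty open $N_{n+1}$ and Stone-closed $C_n$ with $N_{n+1}\subseteq C_n\subseteq N_n\cap G_n$. By compactness $\bigcap C_n\neq\emptyset$, which proves the Baire property.

In the same way, answering $(p,U)$ by $N$ is a winning strategy for the second player in the strong Choquet game. A second countable, regular, $T_1$, strong Choquet space is Polish [K, Theorem 8.18].\qed

We next look for definable sets inside sets defined by forking.

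\begin{definition}\em
An $A$-invariant set $X$ has a \emph{definable core} if there are a tuple $e$ and a non-algebraic formula $\psi\in L(Ae)$ such that $\psi(\CC)\setminus\acl(Ae)\subseteq X$.
\end{definition}

For open sets of bounded finite $SU$-rank, the next lemma follows from [S0, Proposition 2.13]. We need neither a rank hypothesis nor closure of the topology under projections.

\begin{lemma}\label{core}
Let $U(x,z)$ be $\tau^f$-open over $A$, where $x$ may be empty. If $X=\exists x\,U(x,z)$ is unbounded, then $X$ has a definable core.
\end{lemma}

\proof Take $(a,c)\in U$ with $c\notin\acl(A)$. There is $B\supseteq A$ such that $c\notin\acl(B)$, and such that $ac\nind_B u$ implies $c\in\acl(Bu)$ for every $u$. Indeed, otherwise we could build a continuous forking chain of length $|T|^+$ for $ac$, keeping $c$ non-algebraic, against local character.

By Lemma \ref{base}, there is $\phi(x,z,y)\in L(B)$ defining a basic open set over $B$ that contains $(a,c)$ and is contained in $U$. Every solution $u$ of $\phi(a,c,y)$ satisfies $c\in\acl(Bu)$. By compactness, $\phi(a,c,y)\vdash\chi(c,y)$ for some $\chi(z,y)\in L(B)$ that is algebraic in $z$. Put
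$$\psi(z)=\exists x\,\forall y\,(\phi(x,z,y)\rightarrow\chi(z,y)).$$
This formula holds of $c$, so it is non-algebraic.

Let $c'\models\psi$, with witness $a'$, and suppose $c'\notin\acl(B)$. Every solution $u$ of $\phi(a',c',y)$ has $c'\in\acl(Bu)$, and so $u\nind_B a'c'$. Hence $\phi(a',c',y)$ forks over $B$, and $c'\in X$.

Finally, let $e$ be the parameters of $\psi$. A solution of $\psi$ outside $\acl(Ae)$ has an $Ae$-conjugate outside $\acl(B)$. It therefore lies in the $A$-invariant set $X$.\qed

\begin{definition}\em
A section $V^x(d_1,\dots,d_m)$ of a condition with $l$ links is \emph{terminal} if it is unbounded, $m<l$, and $V^x(d_1,\dots,d_m,d')$ is bounded for every $d'$.
\end{definition}

The following is a variant of [S1, Theorem 8.7]. We include a proof, which follows the treatment of projections in [S1, Section 3].

\begin{proposition}\label{terminal}
If $T$ is EPFO, every terminal section has a definable core.
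\end{proposition}

\proof We first show how to remove one link.

\begin{subclaim}\label{project}
Let $(c;d_1,\dots,d_r)$ realize a condition $V(w;z_1,\dots,z_r)$, where $r\geq1$. Then $(d_r;d_1,\dots,d_{r-1})$ realizes a condition $V'(z_r;z_1,\dots,z_{r-1})$ that implies $\exists w\,V$.
\end{subclaim}

Write $\bar d=(d_1,\dots,d_r)$. For each clause ``$\phi$ forks over $z_1\dots z_i$'' of $V$, Lemma \ref{base} gives $\psi(\bar z,y)\in L$ such that $\psi(\bar d,y)$ forks over $d_1\dots d_i$ and $\phi(c,\bar d,y)\wedge\neg\psi(\bar d,y)$ forks over $\bar d$. If $i=r$, take $\psi$ inconsistent. Let $\chi(w,\bar z,\bar y)$ be the disjunction of $\neg\sigma$ and all the formulas $\phi\wedge\neg\psi$, where $\sigma$ is the formula of $V$. Then $\chi(c,\bar d,\bar y)$ forks over $\bar d$. By EPFO, some $\eta(\bar z)\in\tp(\bar d)$ implies ``there is $w$ such that $\chi(w,\bar z,\bar y)$ forks over $\bar z$''. Let $V'$ consist of $\eta$ and the clauses ``$\psi$ forks over $z_1\dots z_i$'' with $i<r$. By the other direction of Lemma \ref{base}, $V'$ implies $\exists w\,V$. This proves the subclaim.

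Now let $W=V^x(\bar d)$ be terminal, where $\bar d=(d_1,\dots,d_m)$ and $V$ has $l$ links. Choose a realization $(c;\bar d,d_{m+1},\dots,d_l)$ of $V$ whose $x$-part $b$ is not in $\acl(\bar d)$. As $W$ is terminal, $b\in\acl(\bar d\,d_{m+1})$. So the same elements realize the stronger condition obtained from $V$ by moving $x$ from $w$ into the link $z_{m+1}$.

Apply Subclaim \ref{project} $l-m$ times to this stronger condition. We obtain a condition $V'(xz_{m+1};z_1,\dots,z_m)$, realized by $(b\,d_{m+1};\bar d)$, all of whose realizations extend to realizations of $V$. By Lemma \ref{base}, $V'(xz_{m+1};\bar d)$ is $\tau^f$-open over $\bar d$. Its projection to $x$ contains $b$ and is contained in $W$. Lemma \ref{core} finishes the proof.\qed

\section{The Theorem}

For a set $\Theta$ of $L$-formulas $\theta(x',x)$, each algebraic in its own tuple $x'$, let $\acl_\Theta(a)$ be the set of solutions of the formulas $\theta(x',a)$ with $\theta\in\Theta$. Put $\acl_\Theta(X)=\bigcup_{a\in X}\acl_\Theta(a)$.

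\begin{definition}\em
A \emph{closed system} $\FF$ in the variables $v$ assigns to each finite sequence $\bar d$ of tuples a set $\FF(\bar d)$ of tuples of the sort of $v$. We require that, for all $z_1,\dots,z_m$, the relation $v\notin\FF(z_1,\dots,z_m)$ be a union of uniform families.
\end{definition}

\begin{definition}\em
For finite sequences of tuples, write $\bar d\prec\bar d'$ if $\bar d$ is a subsequence of the sequence obtained from $\bar d'$ by deleting its last entry. A tuple $b$ of the sort of $\FF$ \emph{escapes} $\FF$ if there are $\bar d^{\,0}\prec\bar d^{\,1}\prec\cdots$ such that $b\notin\FF(\bar d^{\,j})\cup\acl(\bar d^{\,j})$ for all $j<\omega$.
\end{definition}

\begin{theorem}\label{main}
Let $T$ be any simple theory. Assume:

\noindent 1) $\Theta$ is a countable set of $L$-formulas $\theta(x',x)$ that are algebraic in $x'$.

\noindent 2) $\UU_0(x)$ is a non-empty $\tilde\tau^f$-set.

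\noindent 3) $\FF_n$, for $n<\omega$, are closed systems.

\noindent 4) For every $a\in\UU_0$ there are $n<\omega$ and $b\in\acl_\Theta(a)\setminus\acl(\emptyset)$, of the sort of $\FF_n$, such that $b$ does not escape $\FF_n$.

\noindent Then there are $n<\omega$, a finite sequence $\bar d$, and a terminal (in particular unbounded) section $W\subseteq\acl_\Theta(\UU_0)$ over $\bar d$, such that
$$W\subseteq\FF_n(\bar d')\cup\acl(\bar d')\quad\mbox{for every proper extension $\bar d'$ of $\bar d$.}\eqno(*)$$
If moreover $T$ is EPFO, there are a finite sequence $\bar d^*$ and a non-algebraic formula $\psi\in L(\bar d^*)$ such that
$$\psi(\CC)\setminus\acl(\bar d')\subseteq\FF_n(\bar d')\cap\acl_\Theta(\UU_0)\eqno(**)$$
for $\bar d'=\bar d^*$ and for every extension $\bar d'$ of $\bar d^*$.
\end{theorem}

\proof The second assertion follows from the first. By Proposition \ref{terminal}, $W$ contains $\psi(\CC)\setminus\acl(\bar d\,e)$ for some non-algebraic $\psi\in L(\bar d\,e)$, and we let $\bar d^*$ be $\bar d$ followed by $e$.

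Assume that the first assertion fails. Let $V_0$ be a condition with $\UU_0=V_0^x(\emptyset)$. Say that $V'$ \emph{refines} $V$ if it is obtained from $V$ by adding variables to $w$, inserting links at any positions, strengthening the formula, and adding clauses. Each old clause remains attached to the same link, and is now read over that link and all the links preceding it in $V'$. Refinement is transitive. Since forking over a set implies forking over its subsets, realizations of $V'$ restrict to realizations of $V$.

\begin{subclaim}\label{close}
Every satisfiable condition $V$ has a satisfiable refinement $V'$, in the same variables, such that $V'\subseteq C\subseteq V$ for some set $C$ that is type-definable over $\emptyset$.
\end{subclaim}

\proof Fix a realization of $V$. For each clause ``$\phi$ forks over $z_1\dots z_i$'', apply Theorem \ref{local low} to this realization and the subtuple $z_1\dots z_i$, obtaining $\psi$ and $k$. Form $V'$ by adding the clauses ``$\psi$ forks over $z_1\dots z_i$''. Define $C$ by the formula of $V$ and the statements ``$\phi$ $k$-divides over $z_1\dots z_i$''.\qed

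The next step adapts the insertion argument of [S2].

\begin{subclaim}\label{insert}
Let $V(w;\bar z)$ be a satisfiable refinement of $V_0$. Let $v$ be a subtuple of $w$ of the sort of $\FF_n$, such that $V$ implies $\theta(v,x)$ for some $\theta\in\Theta$. Suppose that $V$ contains the clause ``$y=v$ forks over $z_1\dots z_i$''. Then $V$ has a satisfiable refinement $V'$ with a link $u$, coming after $z_1,\dots,z_i$, that has the following property. If $\bar u$ is the sequence of links of $V'$ up to and including $u$, then $V'$ contains the clause ``$y=v$ forks over $\bar u$'' and implies $v\notin\FF_n(\bar u)$.
\end{subclaim}

\proof By appending a link, we may assume that $V$ has $l>i$ links and implies $z_l=v$. The section in $v$ over the first $i$ links of any realization is unbounded, while all sections over $l$ links are bounded. Let $m$ be the largest number such that some section $W=V^v(\bar d)$, with $\bar d=(d_1,\dots,d_m)$, is unbounded. Then $i\leq m<l$, the section $W$ is terminal, and $W\subseteq\acl_\Theta(\UU_0)$.

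By our assumption, $(*)$ fails for $W$. So there are $b\in W$ and $e_1,\dots,e_s$, with $s\geq1$, such that
$$b\notin\FF_n(\bar d,e_1,\dots,e_s)\cup\acl(\bar d,e_1,\dots,e_s).$$
Since $\FF_n$ is a closed system, there is a condition
$$V_1(v\tilde v;z_1,\dots,z_m,u_1,\dots,u_t),\qquad t\geq s,$$
that implies $v\notin\FF_n(z_1,\dots,z_m,u_1,\dots,u_s)$ and has a realization $(b\tilde b;\bar d,\bar e)$, where $\bar e=(e_1,\dots,e_t)$ extends $(e_1,\dots,e_s)$. Here $\tilde v$ and the $u_j$ are new variables. We add to $V_1$ the clause ``$y=v$ forks over $z_1\dots z_mu_1\dots u_s$'', which this realization satisfies.

As $b\in W$, there is also a realization $(c;\bar d,d_{m+1},\dots,d_l)$ of $V$ whose $v$-part is $b$. As $W$ is terminal, $b\in\acl(\bar d\,d_{m+1})$. After moving $\tilde b\bar e$ by an automorphism over $\bar d\,b$, we may assume
$$\tilde b\bar e\ind_{\bar d\,b}\ c\,d_{m+1}\dots d_l.$$
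For $j>m$ we have $\bar d\,b\subseteq\acl(d_1\dots d_j)$, and therefore
$$\bar e\ind_{d_1\dots d_j}\ c\,d_1\dots d_l.$$
By Remark \ref{basic}(3), every clause of $V$ attached to such a $z_j$ remains true when $\bar e$ is added to its base.

Let $V'$ have the links $z_1,\dots,z_m,u_1,\dots,u_t,z_{m+1},\dots,z_l$, and the formulas and clauses of both $V$ and $V_1$. The bases of the clauses of $V_1$, and of those clauses of $V$ with index at most $m$, are unchanged. We have just checked the other clauses. So $V'$ is satisfiable, and $u=u_s$ is as required.\qed

We now construct satisfiable conditions $V_0,V_1,\dots$, each refining the previous one. To pass from $V_j$ to $V_{j+1}$, first apply Subclaim \ref{close}, obtaining a type-definable set $C_j$. Then perform one task of one of the following two kinds, if any is left.

\medskip
\noindent\emph{The task $\theta$, for $\theta\in\Theta$.} Choose a realization of the current condition, with $x$-part $a$, and let $b_1,\dots,b_k$ be the solutions of $\theta(x',a)$. Add new tuples of variables $v_1,\dots,v_k$ to $w$, together with a formula saying that they list the solutions of $\theta(x',x)$. If $b_r\in\acl(\emptyset)$, add an algebraic formula in $v_r$ that is true of $b_r$. Otherwise add the clause ``$y=v_r$ forks over $\emptyset$'', and call $v_r$ \emph{active}.

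\medskip
\noindent\emph{The task $(v,n)$, for $v$ active and of the sort of $\FF_n$.} Apply Subclaim \ref{insert}. The first time, use the clause for $y=v$ that is attached to $\emptyset$. At each later time, use the clause attached to the link $u$ produced by the previous performance of this task.

\medskip
There are countably many tasks. We arrange that each task $\theta$ is performed once, and each task $(v,n)$ infinitely often. Any realization of $V_{j+1}$ satisfies $C_0,\dots,C_j$. By compactness, some assignment to all the variables satisfies every $C_j$, and hence every $V_j$. Its $x$-part $a$ lies in $\UU_0$.

Let $b\in\acl_\Theta(a)\setminus\acl(\emptyset)$. Then $b$ is the value of some active $v$. If $\FF_n$ has the sort of $v$, the successive performances of the task $(v,n)$ give sequences of links $\bar u^0\prec\bar u^1\prec\cdots$, whose values witness that $b$ escapes $\FF_n$. This contradicts 4).\qed

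\section{Applications}

We begin by recovering [S2, Theorem 3.5], with lowness and the countability of $L$ removed.

\begin{corollary}\label{shami}
Let $T$ be EPFO, and assume 1)--3) of Theorem \ref{main}. Let $F_n$ be sets disjoint from $\acl(\emptyset)$ such that $F_n\subseteq\FF_n(\bar d)$ for all $\bar d$. Suppose that $\acl_\Theta(a)$ meets $\bigcup_nF_n$ for every $a\in\UU_0$. Then, for some $n$ and $\bar d^*$, the set $\FF_n(\bar d^*)\cap\acl_\Theta(\UU_0)$ contains an unbounded type-definable $\tau^f$-open set over $\bar d^*$. This set can be taken of the form $\psi(\CC)\setminus\acl(\bar d^*)$.
\end{corollary}

\proof No element of $F_n$ escapes $\FF_n$. Apply $(**)$ with $\bar d'=\bar d^*$.\qed

The next corollary uses the weaker covering hypothesis. In [S2, Corollaries 4.6, 4.7] the theory is countable with the wnfcp, and the ranks are finite. Shami later obtained a weakly minimal formula in any countable simple theory that eliminates hyperimaginaries and $\exists^\infty$ and is coordinatized in finite rank [S4, Section 5]. Such theories are shown there to be EPFO, so that result is also a special case.

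\begin{corollary}\label{ordinal}
Let $T$ be EPFO, let $\UU_0$ be a non-empty $\tilde\tau^f$-set, and let $\Theta$ be as in Theorem \ref{main}. Suppose that for every $a\in\UU_0$ there is $b\in\acl_\Theta(a)\setminus\acl(\emptyset)$ with $SU(b)<\infty$. Then there is a weakly minimal formula $\psi$ over a finite set $A$ such that $\psi(\CC)\subseteq\acl_\Theta(\UU_0)\cup\acl(A)$. If $L$ is countable, $\acl_\Theta$ may be replaced by $\acl$ throughout.
\end{corollary}

\proof For each of the countably many sorts of tuples $x'$ occurring in $\Theta$, let $\FF(\emptyset)$ be the whole sort, and put
$$\FF(d_1,\dots,d_m)=\{b\mid b\ind_{d_1\dots d_{m-1}}d_m\}\qquad(m\geq1).$$
The complement is the union, over $\phi\in L$, of the conditions ``$\phi(v,\bar z)$ holds and $\phi(y,\bar z)$ forks over $z_1\dots z_{m-1}$''. So $\FF$ is a closed system. If $\bar d^{\,0}\prec\bar d^{\,1}\prec\cdots$ witness that $b$ escapes $\FF$, then the types $\tp(b/\bar d^{\,j})$ form an infinite forking chain, and $SU(b)=\infty$. Thus Theorem \ref{main} applies.

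Take $\psi$ and $\bar d^*$ as in $(**)$. For every $b\models\psi$ and every tuple $e$, either $b\ind_{\bar d^*}e$ or $b\in\acl(\bar d^*e)$. Hence $\psi$ is weakly minimal.\qed

The following examples show that the remaining hypotheses are needed, even for stable theories.

\begin{example}\em
\emph{EPFO cannot be omitted from the second assertion of Theorem \ref{main}, or from the two corollaries.} Consider the countable stable theory of a surjection $f:X\to Y$ that has infinitely many fibres of each non-zero finite size. Let $P_k\subseteq Y$ be the set of points whose fibre has size $k$. After naming the $P_k$, the theory has quantifier elimination.

The set $\UU_0=Y\setminus\bigcup_kP_k$ is a complete type of $SU$-rank $1$. It is a $\tilde\tau^f$-set, since $a\in\UU_0$ if and only if there are $c$ and $d_1$ with $f(c)=d_1=a$ such that $y=c$ forks over $d_1$. A formula with a non-algebraic solution in $\UU_0$ holds of almost all elements of $P_k$, for every large $k$. So $\UU_0$ has no definable core. By Lemma \ref{core}, it contains no unbounded $\tau^f$-open set either. Now take $\Theta=\{x'=x\}$, $F_n=\UU_0$, and $\FF_n(\bar d)=Y$.
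\end{example}

\begin{example}\label{uncountable}\em
\emph{Neither $\Theta$ nor the number of closed systems may be uncountable.} Let $G=(\mathbb Z/2\mathbb Z)^\omega$ act on $G\times\omega$ by translation of the first coordinate. Take a function symbol for each $g\in G$, and predicates $P_k=\{(h,i)\mid h(k)=1\}$. The theory has quantifier elimination. It is weakly minimal and unidimensional and has the nfcp, so it is EPFO. Its $1$-types $p_h$ over $\emptyset$ are indexed by $h\in G$, and none of them has a definable core.

Let $\UU_0$ be the whole universe. If $\Theta$ consists of the graphs of all $g\in G$ and $\FF$ is constantly $p_0(\CC)$, then 4) holds and $(**)$ fails. The same happens with $\Theta=\{x'=x\}$ and the constant systems $p_h(\CC)$, for $h\in G$.
\end{example}

\section{Supersimplicity of countable unidimensional theories}

A simple theory is \emph{unidimensional} if any two non-algebraic complete types are non-orthogonal. If $T$ eliminates hyperimaginaries, non-orthogonality to a type of $SU$-rank $1$ yields an imaginary of finite rank in the definable closure, to which Corollary \ref{ordinal} applies. In general we have no such imaginary. We therefore work directly with the real elements that witness non-orthogonality. The next theorem assumes neither EPFO nor the countability of $L$.

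\begin{theorem}\label{wm}
Let $p(z)$ be a partial type over $A$ whose realizations have $SU$-rank at most $1$ over $A$. Let $\Phi$ be a countable set of formulas $\phi(x,y,z)\in L(A)$ that are algebraic in $z$, where $y$ may depend on $\phi$. Let $U(x)$ be a non-empty $\tau^f$-open set over $A$. Suppose that for every $a\in U$ there are $\phi\in\Phi$, $b\ind_Aa$ and $c\models p$ such that $\phi(a,b,c)$ holds and $c\notin\acl(Ab)$. Then there is a weakly minimal formula.
\end{theorem}

\proof Name the elements of $A$. For $\phi\in\Phi$, let $R_n^\phi(a,\bar b,\bar c)$, where $\bar b=(b_i)_{i<n}$ and $\bar c=(c_i)_{i<n}$, be the type-definable relation
$$\bigwedge_{i<n}\big(c_i\models p\ \wedge\ \phi(a,b_i,c_i)\ \wedge\ c_i\notin\acl(\bar b\,c_{<i})\big).$$
Call $(\bar b,\bar c)$ an \emph{$n$-frame} for $a$ if this relation holds and $\bar b\ind a$. The set $K_n^\phi$ of tuples having an $n$-frame is $\tau^f$-closed, by Remark \ref{basic}(2), and decreases with $n$.

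Suppose that each $\phi(a,b,z)$ has at most $k$ solutions. In an $n$-frame, $\phi(x,b_i,c_i)$ $(k+1)$-divides over $(b_jc_j)_{j<i}$, and $a$ satisfies all these formulas. The local rank $D(x=x,\phi,k+1)$ is finite, so $K_n^\phi$ is empty for large $n$.

By hypothesis, the countably many closed sets $K_1^\phi$ cover $U$. By Corollary \ref{baire}, one of them contains a non-empty $\tau^f$-open set $U_1$. Fix this $\phi$ and omit it from the notation. Let $n\geq1$ be the largest number with $U_1\subseteq K_n$. Then $U_2=U_1\setminus K_{n+1}$ is non-empty and open. Fix $a\in U_2$ and a $1$-frame $(b,c)$ for $a$.

Let $O$ be the set of pairs $(a',c')$ such that $a'\in U_2$ and there are no $\bar e,\bar f$ with
$$\bar e\ind b\,a'c',\qquad R_n(a',\bar e,\bar f),\qquad c'\notin\acl(b\,\bar e\bar f).\eqno(\dagger)$$
The first requirement in $(\dagger)$ is the conjunction of $\bar e\ind_b a'c'$ and $\bar e\ind b$, and the latter is type-definable over $b$. By Remark \ref{basic}(2) and Lemma \ref{base}, $O$ is $\tau^f$-open over $b$.

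\begin{subclaim}
$(a,c)\in O$.
\end{subclaim}

\proof Suppose that $\bar e,\bar f$ satisfy $(\dagger)$ for $(a,c)$. As $b\ind a$, the tuples $a,b,\bar e$ are independent. Thus $\bar e\,b\ind a$. Since $\bar f\subseteq\acl(a\bar e)$, we also have $b\ind\bar e\bar f$, and so $f_i\notin\acl(\bar e\,b\,f_{<i})$ for all $i<n$. Together with $c\notin\acl(b\,\bar e\bar f)$, this shows that $(\bar e\,b,\bar f\,c)$ is an $(n+1)$-frame for $a$. But $a\notin K_{n+1}$.\qed

\begin{subclaim}
If $(a',c')\in O$, then $SU(c'/b)\leq n$.
\end{subclaim}

\proof Since $a'\in K_n$, it has an $n$-frame $(\bar e,\bar f)$. By extension over $a'$, we may assume $\bar e\ind b\,a'c'$. The definition of $O$ then gives $c'\in\acl(b\,\bar e\bar f)$. Hence
$$SU(c'/b)=SU(c'/b\,\bar e)\leq SU(\bar f/b\,\bar e)\leq n.$$
\qed

The projection of $O$ to $z$ contains $c\notin\acl(b)$, so by Lemma \ref{core} it has a definable core. Thus there is a non-algebraic formula $\psi$, over some set $B$, with a finite bound $m$ on the $SU$-ranks of its solutions over $B$. Choose $\psi$ and $B$ with $m$ as small as possible. If $m>1$, some type over $B$ containing $\psi$ has a non-algebraic forking extension. A formula in that extension which implies $\psi$ and forks over $B$ has the bound $m-1$, a contradiction. So $\psi$ is weakly minimal.\qed

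It remains to pass from a weakly minimal formula to supersimplicity. Under elimination of hyperimaginaries this is in [S1, Section 2]. For the general case we use a variant of [W, Proposition 3.4.9], which says that the parameters witnessing non-orthogonality can be fixed in advance.

This is the only place where hyperimaginaries occur. We use the independence theorem for them, and the following properties of the canonical base $g=\Cb(c/e)$ of $\Lstp(c/e)$ [HKP, W]: $g\in\bdd(e)$; $c\ind_g e$; and $g$ lies in the definable closure of every Morley sequence in $\Lstp(c/e)$.

\begin{lemma}\label{transfer}
Let $M$ be a model, $\theta\in L(M)$ and $q\in S(M)$. Suppose that there are $a\models q$, $b\ind_M a$ and $c\models\theta$ with $a\nind_M bc$. Then there is a set $B$ such that every $a'\models q$ with $a'\ind_M B$ forks over $MB$ with some finite tuple of solutions of $\theta$.
\end{lemma}

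\proof Name the elements of $M$. Let $h=\Cb(bc/a)$, so that $h\in\bdd(a)\setminus\bdd(\emptyset)$. Take a Morley sequence $(b_ic_i)_{i<\omega}$ in $\Lstp(bc/a)$, and put $I=(b_i)_{i<\omega}$ and $J=(c_i)_{i<\omega}$. Then $I\ind a$, so $I\ind h$. Also $h\in\dcl(IJ)$. Let $B$ be any realization of $\tp(I)$.

Let $a'\models q$ with $a'\ind B$. Replacing $(a,h,I,J)$ by a conjugate, we may assume that $a=a'$ and $I\ind_a B$. Then $I\ind B$. By the independence theorem there is $h_0\ind IB$ such that
$$h_0\equiv_{\bdd(I)}h\qquad\mbox{and}\qquad h_0B\equiv hI.$$
By extension, choose $J_0$ with $h_0J_0\equiv_{\bdd(I)}hJ$ and $h_0J_0\ind_I B$. Let $(h_jJ_j)_{j<\omega}$ be a Morley sequence in $\Lstp(h_0J_0/IB)$. It is also a Morley sequence in $\Lstp(hJ/I)$.

Since $h_jB\equiv hI$, each $h_j$ is definable over $B$ and a set of solutions of $\theta$. So there is a small set $C\subseteq\theta(\CC)$, containing $J$ and all the $J_j$, such that every $h_j$ lies in $\dcl(BC)$. It follows that $g=\Cb(hJ/I)$ lies in $\dcl(BC)$.

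From $hJ\ind_g I$ and $h\in\dcl(IJ)$ we get $h\in\bdd(gJ)\subseteq\bdd(BC)$. As $h\in\bdd(a)\setminus\bdd(\emptyset)$, we have $a\nind BC$. Hence $a\nind_B C$, and finite character completes the proof.\qed

\begin{proposition}\label{finite rank}
Let $T$ be unidimensional, of any cardinality. If there is a weakly minimal formula, then in each sort there is a finite bound on the $SU$-ranks of types.
\end{proposition}

\proof Let $\theta(z)$ be weakly minimal, and name its parameters. We use co-analyzability, as in [HHM]. A definable set has \emph{level $\leq 0$} if it is finite. It has \emph{level $\leq n+1$} if it is covered by a definable family $(X_c)_{c\models\theta}$ of sets of level $\leq n$; any parameters are allowed. We need four properties.

\medskip
(a) The sets of level $\leq n$ are closed under definable subsets and finite unions, and they have level $\leq n+1$. This is immediate by induction.

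(b) For $\psi(x,y)\in L$, the set of $e$ such that $\psi(x,e)$ has level $\leq n$ is Stone-open. This is clear for $n=0$. Suppose that $\psi(x,e)$ is covered by the sets $\rho(x,c,e')$, for $c\models\theta$, each of level $\leq n$. By induction and compactness, there is $\eta(y')\in\tp(e')$ such that $\rho(x,c,e'')$ has level $\leq n$ whenever $\theta(c)$ and $\eta(e'')$ hold. The formula
$$\exists y'\,\big(\eta(y')\wedge\forall x\,(\psi(x,y)\rightarrow\exists z\,(\theta(z)\wedge\rho(x,z,y')))\big)$$
belongs to $\tp(e)$ and guarantees level $\leq n+1$.

(c) If $\psi(x,e)$ has level $\leq n$ and $a$ satisfies it, then $SU(a/e)\leq n$. For the induction step, choose the parameters $e'$ of a covering family so that $e'\ind_e a$, and choose $c\models\theta$ with $a\in X_c$. By the Lascar inequality,
$$SU(a/e)=SU(a/ee')\leq SU(a/ee'c)\oplus SU(c/ee')\leq(n-1)+1.$$

(d) If $c\models\theta$ and $\tp(a/Bc)$ contains a formula of finite level, then so does $\tp(a/B)$. Indeed, let $\rho(x,c,e)$ be such a formula, of level $\leq n$, with $e\subseteq B$. By (b), there is $\eta(z,e)\in\tp(c/e)$ such that $\rho(x,c',e)$ has level $\leq n$ whenever $\eta(c',e)$ holds. The formula $\exists z\,(\theta(z)\wedge\eta(z,e)\wedge\rho(x,z,e))$ belongs to $\tp(a/B)$ and has level $\leq n+1$.

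\medskip
By (c), it suffices to show that $x=x$ has finite level. Suppose that it does not. Call a complete type in $x$ \emph{large} if it contains no formula of finite level. By (a) and compactness, large types exist, and every large type has a large extension to any larger set. Unions of chains of large types are large. So, by local character, there is a large type $q$ with no large forking extension. Passing to a large extension, we may assume that $q\in S(M)$ for a model $M$.

The type $q$ is non-algebraic, so it is non-orthogonal to a non-algebraic type over $M$ that contains $\theta$. By finite character, the hypothesis of Lemma \ref{transfer} holds. Let $B$ be given by that lemma, and let $a$ realize a large extension of $q$ to $MB$. Then $a\ind_M B$, so $a\nind_{MB}\bar c$ for some finite tuple $\bar c$ of solutions of $\theta$. Now $\tp(a/MB\bar c)$ is a forking extension of $q$, so it is not large. Applying (d) to the entries of $\bar c$ one at a time, we find that $\tp(a/MB)$ is not large. This is a contradiction.\qed

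\begin{theorem}\label{uni}
Every countable unidimensional simple theory is supersimple. Moreover, in each sort there is a finite bound on the $SU$-ranks of types.
\end{theorem}

\proof By local character, some non-algebraic type has no non-algebraic forking extension, and so has $SU$-rank $1$. Restrict it to a countable set $A$ over which it does not fork. This gives $p\in S(A)$ of $SU$-rank $1$. Let $U$ be the set of elements outside $\acl(A)$ in some infinite sort; it is non-empty and $\tau^f$-open over $A$.

Let $a\in U$. By unidimensionality, there are $C\supseteq A$ and $c\models p$ such that $a\ind_A C$, $c\ind_A C$ and $a\nind_C c$. Then $c\in\acl(Ca)\setminus\acl(C)$. So some finite $b\subseteq C$ satisfies $b\ind_A a$ and $c\in\acl(Aab)\setminus\acl(Ab)$.

Since $L(A)$ is countable, Theorem \ref{wm} applies, with $\Phi$ the set of all formulas over $A$ that are algebraic in $z$. Proposition \ref{finite rank} completes the proof.\qed

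Supersimple theories eliminate hyperimaginaries [BPW]. So the additional hypothesis in the main theorem of [S1] holds automatically.

\begin{remark}\em
The conclusion of Theorem \ref{uni} holds for a unidimensional theory of any cardinality, provided that countably many formulas witness non-orthogonality to one type of $SU$-rank $1$ throughout a non-empty forking-open set, in the sense of Theorem \ref{wm}. This proviso does not follow from unidimensionality for a prescribed open set. In Example \ref{uncountable}, each formula witnesses non-orthogonality to $p_0$ for only finitely many of the types $p_h$, while every non-empty forking-open subset of $S_1(\emptyset)$ is uncountable. For stable theories, Hrushovski overcomes this difficulty by using definable groups [H1]. Whether every uncountable unidimensional simple theory is supersimple remains open.
\end{remark}

\end{document}
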